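\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Exact role of delay parity in cluster synchronization on periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study coupled map networks in which heterogeneous delays lock the nodes onto a repelling cycle of the local map. For reciprocal delays, counted in units of the period, we prove that global synchronization requires two matrix inequalities which involve the delays only through their parities. Conversely, if the minimum degree exceeds a constant independent of the network size, every parity pattern obeying these inequalities is realized by stabilizing delays. For fixed points on bipartite networks no degree condition is needed, and the delays 0 and 1 suffice. The criterion gives the exact coupling range for complete bipartite networks and, asymptotically in the degree, the least amount of heterogeneity needed. For fully chaotic logistic maps at coupling above $1/2$, every division of a sufficiently connected network into two clusters can be made a stable pattern. So can every partition, if the delays may depend on direction.}

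\begin{document}
\maketitle

\subsection{Introduction}
Groups of synchronized units occur in neuronal populations, laser arrays and electronic circuits, where the travel time of a signal differs from link to link. Clusters are called self-organized (SO) when the links run mostly inside them, and driven (D) when the links run mostly between them \cite{JA}. Jalan and Singh \cite{JS} simulated coupled maps with heterogeneous delays and made three observations. The parity of the delays selects the type of cluster. The amount of heterogeneity controls the synchronizability. On complete bipartite networks (CBNs), heterogeneity can merge the two D clusters into a global one. Their analysis shows that heterogeneity removes an obstacle to this merger, but it neither proves stability nor locates a threshold.

For one delay value, the network spectrum settles the stability of a fixed point \cite{AK}. Simulations show that random delays can stabilize a uniform steady state \cite{MM05}, and that distance-dependent delays can hold an array on a cycle of the uncoupled map \cite{MM03}. Mart\'i, Ponce and Masoller \cite{MPM} derived instability conditions for one map with several feedback loops, and noticed that all-even delays fail. Gong {\it et al.} \cite{Gong} gave a necessary condition in terms of the delay distribution. Multiple delays can also synchronize Bernoulli maps without lag \cite{Englert}. Modal decompositions and master stability functions test a given delayed network \cite{modal}. For a single map with freely chosen feedback weights, Dmitrishin {\it et al.} \cite{Dm} stabilized cycles by spreading the feedback over multiples of the period, with optimal results for periods one and two. In a network, however, each link carries just one delay, and the coupling matrices of different delays need not commute. We know of no exact criterion for whether some arrangement of delays synchronizes a given network.

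In this paper we give such a criterion for synchronization on a repelling cycle of any period. We find that parity is the only obstruction once the degrees are large (Theorems 1 and 3), and at any degree for fixed points on bipartite networks (Theorem 2). We then obtain sharp thresholds for CBNs and for the amount of heterogeneity, and construct prescribed cluster patterns. All results are analytical.

\subsection{Model}
Take a connected undirected network without self-loops, with $N\ge2$ nodes, adjacency matrix $A$, degrees $k_i$ and minimum degree $k$. The dynamics is that of \cite{JS},
\begin{equation}
x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{k_i}\sum_j A_{ij}f(x_j(t-\tau_{ij})),
\label{cml}
\end{equation}
with $0<\varepsilon\le1$, integer delays $\tau_{ij}\ge0$ and a $C^1$ map $f$. The delays are {\it reciprocal} if $\tau_{ij}=\tau_{ji}$, as assumed in \cite{JS}.

Let $p(t)$ be a cycle of $f$ with least period $L$ and multiplier $\mu=\prod_{t=0}^{L-1}f'(p(t))$, where $|\mu|>1$. Put
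\[
\rho=|\mu|^{-1/L}<1 .
\]
For the logistic map $f(x)=4x(1-x)$, every cycle in $(0,1)$ has $\rho=1/2$. One such cycle is
\begin{equation}
p(t)=\sin^2\frac{2^t\pi}{2^L+1},\qquad \mu=-2^L .
\label{cycle}
\end{equation}
It increases for $0\le t\le L-1$, so for $L\ge2$ it has one minimum per period.

{\it Cluster states:} Give each node a label $s_i\in\{0,\dots,L-1\}$ and consider $x_i(t)=p(t+s_i)$. This solves Eq.~(\ref{cml}) if and only if
\begin{equation}
\tau_{ij}\equiv s_j-s_i \pmod L\quad\text{on every link.}
\label{exist}
\end{equation}
Indeed, $p(t+1+s_i)$ must be the average of the values $p(t+1+s_j-\tau_{ij})$ over the neighbors $j$. When it is the largest point of the cycle, all these values must equal it, which gives (\ref{exist}). The converse is immediate. Prescribing time shifts through the delays is a known device \cite{MM03,shift}; the issue is stability.

The {\it global state} has all $s_i=0$. A state is {\it stable} if all its Floquet multipliers lie inside the unit circle, so that it attracts nearby histories exponentially. For $L\ge2$, nodes with equal labels then eventually have their minima at the same times, which is phase synchronization in the sense of \cite{JS}. On the cycle (\ref{cycle}), nodes with different labels do not.

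{\it Stability:} Let $S_{ij}=A_{ij}/\sqrt{k_ik_j}$. The matrix $S$ has norm 1 and eigenvalue 1, with eigenvector $(\sqrt{k_i})$. Any matrix whose entries are bounded in modulus by those of $S$ has norm at most 1. For a set $F$ of links, $S_F$ denotes the part of $S$ supported on $F$.

Choose $b$ with $b^L=\mu$, and a nonzero $L$-periodic sequence $w$ with $b\,w(t+1)=f'(p(t))w(t)$. Write the perturbation of node $i$ as $w(t+s_i)y_i(t)/\sqrt{k_i}$. The linearized equation then has constant coefficients,
\begin{equation}
y_i(t+1)=b\Big[(1-\varepsilon)y_i(t)+\varepsilon\sum_jS_{ij}y_j(t-\tau_{ij})\Big].
\label{lin}
\end{equation}
By (\ref{exist}), $m_{ij}=(\tau_{ij}+s_i-s_j)/L$ is a nonnegative integer. Define
\[
S(u)=(S_{ij}u^{m_{ij}}),\qquad W(u)=(1-\varepsilon)I+\varepsilon S(u).
\]
Conjugation by ${\rm diag}(z^{s_i})$ shows that $z\ne0$ is a characteristic root of (\ref{lin}) exactly when $z/b$ is an eigenvalue of $W(z^{-L})$. Multiplying over the $L$ values of $z$ with the same $u=z^{-L}$, the state is stable if and only if
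\begin{equation}
\det\big[I-\mu u\,W(u)^L\big]\ne0\quad\text{for }|u|\le1 .
\label{char}
\end{equation}
We use the following form of the Nyquist test.

{\it Lemma 1.} Let $\mu<-1$. Suppose that for each $\theta\in[0,\pi]$ the matrix $W(-e^{-iL\theta})$ has no eigenvalue $re^{i\theta}$ with $r\ge\rho$. Then the state is stable.

{\it Proof.} Replace $\mu$ by $\lambda\mu$ in (\ref{char}), with $0\le\lambda\le1$. A zero on $|u|=1$ gives an eigenvalue $\zeta=re^{i\theta}$ of $W(u)$ with $\lambda\mu u\zeta^L=1$. Then $r\ge\rho$ and $u=-e^{-iL\theta}$, and by complex conjugation we may take $\theta\in[0,\pi]$. This is excluded. The number of zeros in the disc is therefore independent of $\lambda$, and there are none at $\lambda=0$. $\square$

\subsection{Coupled maps with even and odd delays}
Until the section on cluster patterns, we consider the global state with reciprocal delays, so that $\tau_{ij}=Lm_{ij}$. We call a link even or odd according to $m_{ij}$, and call $\sigma_{ij}=(-1)^{m_{ij}}$ the {\it parity pattern}. For $L=1$ this is the parity of the delay itself. Let $S_{\rm e}$ and $S_{\rm o}$ be the parts of $S$ on the even and odd links, and put
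\begin{gather*}
S_\sigma=S_{\rm e}-S_{\rm o},\\
W_+=(1-\varepsilon)I+\varepsilon S,\qquad W_\sigma=(1-\varepsilon)I+\varepsilon S_\sigma .
\end{gather*}
Below, $M\succ0$ means that $M$ is positive definite.

{\it Theorem 1.} On any network, a stable global state satisfies
\begin{equation}
I-\mu W_+^L\succ0,\qquad I+\mu W_\sigma^L\succ0 .
\label{C}
\end{equation}

{\it Proof.} For $-1\le u\le1$, the matrix in (\ref{char}) is real, symmetric and nonsingular. It equals $I$ at $u=0$, so it is positive definite throughout. Take $u=\pm1$. $\square$

The inequality at $u=1$ is of the type known as the odd-number limitation of delayed feedback \cite{odd}. Since $W_+$ has the eigenvalue 1, it forces $\mu<-1$. For $\mu<-1$, condition (\ref{C}) reads
\begin{equation}
\begin{array}{ll}
\|W_\sigma\|<\rho & (L\text{ even}),\\[2pt]
\lambda_{\max}(W_\sigma)<\rho,\ \ \lambda_{\min}(W_+)>-\rho & (L\text{ odd}).
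\end{array}
\label{C2}
\end{equation}
As $S_\sigma$ has zero trace, (\ref{C2}) implies
\begin{equation}
\varepsilon>1-\rho .
\label{weak}
\end{equation}

Heterogeneity is indispensable when $\rho\le1/2$, and so for the logistic map. If all $m_{ij}=m$, the determinant (\ref{char}) has the factor $1-\mu u(1-\varepsilon+\varepsilon u^m)^L$. For $m=0$ this vanishes inside the disc. For $m\ge1$ the product of its roots has modulus $(\rho/\varepsilon)^L$. Stability thus needs $\varepsilon<\rho$, contradicting (\ref{weak}).

\subsection{Two delay values}
For fixed points on bipartite networks, the shortest delays of each parity are already the best.

{\it Theorem 2.} Let $L=1$ and let the network be bipartite. Give the even links of a pattern $\sigma$ the delay 0, and the odd links the delay 1. The global state is stable if and only if (\ref{C}) holds. Hence reducing stabilizing reciprocal delays modulo 2 preserves stability.

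{\it Proof.} Necessity is Theorem 1. Assume (\ref{C}), so that $\mu=-1/\rho$. A characteristic root $z\ne0$, with unit null vector $v$, is a zero of the real quadratic
\[
g(z)=\rho z^2+(1-\varepsilon+\varepsilon\,v^*S_{\rm e}v)z+\varepsilon\,v^*S_{\rm o}v .
\]
By (\ref{C2}),
\[
g(1)=\rho+v^*W_+v>0,\qquad g(-1)=\rho-v^*W_\sigma v>0,
\]
and $\varepsilon S_{\rm o}=(W_+-W_\sigma)/2\succ-\rho I$. The spectrum of $S_{\rm o}$ is symmetric about zero because the network is bipartite. Thus $|\varepsilon\,v^*S_{\rm o}v|<\rho$. These are the Schur--Cohn conditions for a quadratic, so $|z|<1$. $\square$

\subsection{Distributed delays}
Our main result is the converse of Theorem 1 for every period and every network of large minimum degree.

{\it Theorem 3.} Let $\mu<-1$, and set
\[
J=2\lceil e^{24L/\rho}\rceil,\qquad k_0=(J+1)(480JL/\rho)^2 .
\]
On any network with $k\ge k_0$, every parity pattern $\sigma$ is realized by reciprocal delays $\tau_{ij}\le2JL$ for which the global state is stable at exactly those $\varepsilon$ that satisfy (\ref{C}).

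Neither constant depends on $N$, on the maximum degree, or on the margin by which (\ref{C}) holds. The proof uses a delay distribution whose generating function is almost real, and a way to share this distribution among the links.

{\it The distribution:} For even $J$, let
\[
\Phi(u)=\frac1H\sum_{n=0}^{J-1}\frac{u^{2n+1}}{2n+1},\qquad H=\sum_{n=0}^{J-1}\frac1{2n+1}.
\]
Since $H\ge\frac12\ln(2J+1)$, the choice in Theorem 3 gives $H\ge12L/\rho$.

{\it Lemma 2.} For $u=e^{it}$:

(i) $|{\rm Im}\,\Phi|\le\pi/(2H)$;

(ii) $0\le{\rm Im}\,\Phi\le4\,{\rm Re}\,\Phi$ if $0\le t\le\pi/4$;

(iii) $|(1-u^2)\Phi|\le2/H$.

{\it Proof.} Differentiating in $t$ and summing the geometric series gives, for $0\le t\le\pi/2$,
\begin{gather*}
H\,{\rm Im}\,\Phi=\int_0^t\frac{\sin2Jx}{2\sin x}\,dx,\\
H\,{\rm Re}\,\Phi=\int_t^{\pi/2}\frac{\sin^2Jx}{\sin x}\,dx .
\end{gather*}
The arches of the first integrand alternate in sign and decrease in area. The first has area at most $J\cdot\pi/(2J)$. Hence $0\le H\,{\rm Im}\,\Phi\le\pi/2$ on this interval, and (i) follows because $\Phi$ is odd with real coefficients. For $t\le\pi/4$ the second integral is at least $\int_{\pi/4}^{\pi/2}\sin^2Jx\,dx=\pi/8$, giving (ii). Finally, the absolute values of the coefficients of $H(1-u^2)\Phi$ sum to 2, giving (iii). $\square$

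{\it Sharing the delays:} We use the following theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.4]{MSS2}. Let $V_e$ be finitely many independent, finitely supported random vectors with $\sum_e\mathbb E\,V_eV_e^*=I$ and $\mathbb E\|V_e\|^2\le\delta$. Then some outcome has $\|\sum_eV_eV_e^*\|\le(1+\sqrt\delta)^2$. Its use for splitting a graph is well known \cite{Sri}; we need the version below.

{\it Lemma 3.} Let $F$ be a set of links, and let $q_m$ be $R\le k$ positive numbers with sum 1. There is a partition of $F$ into sets $F_m$ such that, for all complex $c_m$ with $|c_m|\le1$,
\[
\Big\|\sum_mc_m(S_{F_m}-q_mS_F)\Big\|\le12\sqrt{R/k}.
\]

{\it Proof.} For a link $e=\{i,j\}$, let $v_e$ have entries $k_i^{-1/2}$ and $k_j^{-1/2}$ at $i$ and $j$, and zeros elsewhere. Put $Q_F=\sum_{e\in F}v_ev_e^*$. Its off-diagonal part is $S_F$. Also $Q_F\preceq I+S\preceq2I$ and $\|v_e\|^2\le2/k$.

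For $e\in F$, let $V_e\in(\mathbb C^N)^R$ be, with probability $q_m$, the vector $v_e/\sqrt{2q_m}$ placed in block $m$. Then $\mathbb E\|V_e\|^2\le R/k$, and $\sum_e\mathbb E\,V_eV_e^*$ has diagonal blocks $Q_F/2\preceq I$ and no others. Complete this sum to the identity with deterministic vectors of squared norm at most $R/k$.

Apply the cited theorem, and let $F_m$ be the set of links placed in block $m$. With $\eta=3\sqrt{R/k}$, block $m$ gives
\[
\frac{Q_{F_m}}{2q_m}+I-\frac{Q_F}{2}\preceq(1+\eta)I .
\]
The matrices $Y_m=q_m(Q_F+2\eta I)-Q_{F_m}$ are therefore positive semidefinite, and their sum is $2\eta I$. The Cauchy--Schwarz inequality gives $\|\sum_mc_mY_m\|\le2\eta$. Deleting the diagonal at most doubles the norm, and turns $Y_m$ into $q_mS_F-S_{F_m}$. $\square$

{\it Proof of Theorem 3.} Apply Lemma 3 to the odd links, taking the $q_m$ to be the nonzero coefficients of $\Phi(u)$. Apply it to the even links with the nonzero coefficients of $\frac12(u+u^{-1})\Phi(u)$. In both cases $R\le J+1$. Give the links of $F_m$ the delay $Lm$; their parities are as prescribed. Then
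\begin{equation}
S(u)=\Phi(u)\Big[\frac{u+u^{-1}}2S_{\rm e}+S_{\rm o}\Big]+E(u).
\label{split}
\end{equation}
Here $E(u)$ is the total of the two sums $\sum_mu^m(S_{F_m}-q_mS_F)$.

In each sum the matrices add up to zero. We may thus replace $u^m$ by $u^m-1$ for even $m$, and by $u^m-u$ for odd $m$. On the unit circle these coefficients have modulus at most $J|1-u^2|$. For $u=-e^{-iL\theta}$ with $0\le\theta\le\pi$, we have $|1-u^2|\le2L\sin\theta$. Lemma 3 now gives
\begin{equation}
\|E(u)\|\le48JL\sqrt{\frac{J+1}k}\,\sin\theta\le\frac{\rho}{10}\sin\theta .
\label{err}
\end{equation}

By Theorem 1, it remains to assume (\ref{C}) and verify the hypothesis of Lemma 1. At $\theta=0$ the matrix there is $W_\sigma$. At $\theta=\pi$ it is $W_\sigma$ for even $L$ and $W_+$ for odd $L$. In both cases the hypothesis is contained in (\ref{C2}).

Let $0<\theta<\pi$, and suppose that $re^{i\theta}$ with $r\ge\rho$ is an eigenvalue. The bracket in (\ref{split}) is real and symmetric on the unit circle, and has norm at most 1. The quadratic form on a unit eigenvector therefore gives
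\begin{equation}
re^{i\theta}=1-\varepsilon+y\,\Phi(e^{-iL\theta})+\mathcal E,
\label{ray}
\end{equation}
with real $y\in[-1,1]$ and $|\mathcal E|\le0.1\rho\sin\theta$. Its imaginary part yields
\begin{equation}
y\,{\rm Im}\,\Phi(e^{-iL\theta})\ge0.9\rho\sin\theta .
\label{im}
\end{equation}
Put $\vartheta=\min(\theta,\pi-\theta)$. Lemma 2(i) and (\ref{im}) give
\[
\vartheta\le\frac\pi2\sin\theta\le\frac{\pi^2}{3.6\,\rho H}<\frac{0.23}L .
\]
By Lemma 2(ii), $\Phi(e^{iL\vartheta})=\alpha+i\beta$ with $0\le\beta\le4\alpha$. There are two cases.

Suppose $\theta=\vartheta$. Then $\Phi(e^{-iL\theta})=\alpha-i\beta$. By (\ref{im}), $y<0$ and $y\alpha\le y\beta/4\le-0.225\rho\sin\theta$. Since $1-\varepsilon<\rho$ by (\ref{weak}), the real part of (\ref{ray}) gives
\[
\rho\cos\theta\le\rho-0.125\rho\sin\theta .
\]
This means $\tan(\theta/2)\ge1/8$, which is false for $\theta<0.23$.

Suppose $\theta=\pi-\vartheta$. Then $\Phi(e^{-iL\theta})=\pm(\alpha+i\beta)$, so (\ref{im}) makes the real part of $y\Phi(e^{-iL\theta})$ nonnegative. The right side of (\ref{ray}) has real part at least $-0.1\rho$. The left side has real part at most $-\rho\cos0.23<-0.1\rho$. This is again a contradiction. $\square$

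In dense networks such arrangements are typical. Draw the $m_{ij}$ independently, from the distribution belonging to the parity of the link. The matrix Bernstein inequality \cite{Tropp} applies with summand norms and variance both at most $1/k$. For $0<\delta\le1$ it bounds the probability of $\|S_{F_m}-q_mS_F\|>\delta$ by $2Ne^{-k\delta^2/3}$. A fixed small $\delta$ suffices for (\ref{err}). Random delays thus succeed with probability tending to one whenever $k/\ln N\to\infty$.

\subsection{Complete bipartite networks}
On a bipartite network, the spectra of $S$ and $S_\sigma$ are symmetric about zero. For $\mu<-1$, condition (\ref{C2}) becomes
\begin{equation}
\varepsilon(1-\|S_\sigma\|)>1-\rho,\quad\text{and}\quad \varepsilon<\frac{1+\rho}2\ \text{ if $L$ is odd.}
\label{bip}
\end{equation}
Let $\gamma=\min_\sigma\|S_\sigma\|$. Theorems 1--3 give the following.

{\it Corollary.} Let the network be bipartite, and let $L=1$ or $k\ge k_0$. Some reciprocal delays stabilize the global state if and only if $\mu<-1$ and (\ref{bip}) holds with $\gamma$ in place of $\|S_\sigma\|$.

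For the CBN $K_{n,n}$ we have $\|S_\sigma\|=\|B\|/n$, where $B$ is the $n\times n$ matrix of signs. Now $\|B\|\ge\sqrt n$, with equality exactly for Hadamard matrices. At Hadamard orders, the critical coupling in the Corollary is therefore
\[
\varepsilon_c=\frac{1-\rho}{1-n^{-1/2}} .
\]

{\it Steady state:} Reciprocal delays can stabilize the logistic fixed point $3/4$ on $K_{n,n}$, at some coupling, if and only if $n\ge11$.

To see this, note that (\ref{bip}) has a solution $\varepsilon$ exactly when $\|B\|<n/3$. This is impossible for $n\le9$. For $n=10$, three sign vectors cannot be mutually orthogonal, since $4\nmid10$. Two rows then have an inner product of modulus at least 2, so $\|B\|^2\ge12>100/9$. For $n\ge11$, take an $n\times n$ submatrix of a Hadamard matrix of order $M$ with $n\le M<n^2/9$. One can use $M=12$ for $n=11,12$, and the least power of two $M\ge n$ for $n\ge13$.

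{\it Period two:} Oscillating global states also occur on small CBNs. We give reciprocal delays $0,2,4$ on $K_{16,16}$ for which the logistic 2-cycle is stable exactly when $4/5<\varepsilon\le1$. This is a provably stable instance of the merger under even delays seen in \cite{JS}.

Label each side by $\mathbb F_2^4$, with basis $e_1,\dots,e_4$. Put
\begin{gather*}
C_1=\{e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\},\\
C_2=\{0,e_1+e_2\},
\end{gather*}
and let $C_0$ contain the other nine vectors. The link between $i$ and $j$ has delay $2m$ when $i+j\in C_m$. The proportions $9:5:2$ approximate the single-map weights $5:3:1$ of \cite{Dm}.

The characters $\chi$ of $\mathbb F_2^4$ diagonalize the coupling. The eigenvalues of $W(u)$ are
\[
1-\varepsilon\pm\frac{\varepsilon}{16}(c_0+c_1u+c_2u^2),\qquad c_m=\sum_{a\in C_m}\chi(a).
\]
The trivial character gives $W_\sigma$ the eigenvalue $1-5\varepsilon/8$, so Theorem 1 requires $\varepsilon>4/5$. Assume this. For nontrivial $\chi$ we have $c_1\in\{1,-3\}$, $c_2\in\{0,2\}$ and $c_0=-c_1-c_2$, so $\sum_m|c_m|\le6$. On $|u|=1$ these eigenvalues have modulus at most $1-5\varepsilon/8<1/2$.

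For the trivial character, put $t=\pi/2-\theta$ in Lemma 1, so that $u=e^{2it}$. An eigenvalue $re^{i\theta}$ satisfies, with $y=\pm\varepsilon$,
\[
ir=(1-\varepsilon)e^{it}+\frac y{16}(9e^{it}+5e^{3it}+2e^{5it}).
\]
With $c=\cos t$ and $P=2c^4-\frac54c^2+\frac14$, the real and imaginary parts are
\begin{gather*}
0=c\,(1-\varepsilon+yP),\\
r=\sin t\,\big[1-\varepsilon+y(P+c^2+\tfrac18)\big].
\end{gather*}
If $c=0$, then $r\le1-5\varepsilon/8<1/2$. Otherwise
\[
r\le\sqrt{1-c^2}\,(c^2+\tfrac18)\le\tfrac34\sqrt{3/8}<\tfrac12 .
\]
Lemma 1 proves stability. Replacing each node by $n$ copies only adds the eigenvalue $1-\varepsilon$, so the same range holds on $K_{16n,16n}$.

\subsection{Effect of the amount of heterogeneity}
Let $f_{\rm e}$ and $f_{\rm o}$ be the fractions of even and odd links, and measure the heterogeneity by $h=1-|f_{\rm e}-f_{\rm o}|$.

{\it Theorem 4.} On every bipartite network, a stable global state satisfies
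\begin{equation}
\varepsilon h>1-\rho .
\label{law}
\end{equation}
Conversely, let the network be bipartite, let $\mu<-1$, and let $L=1$ or $k\ge k_0$. For odd $L$ assume $\varepsilon<(1+\rho)/2$. If $h_0\le1$ and $\varepsilon(h_0-17k^{-1/2})>1-\rho$, there are stabilizing reciprocal delays with $|h-h_0|\le17k^{-1/2}$.

{\it Proof.} The Rayleigh quotient of $S_\sigma$ at $(\sqrt{k_i})$ is $f_{\rm e}-f_{\rm o}$. Hence $\|S_\sigma\|\ge1-h$, and (\ref{bip}) gives (\ref{law}). For the converse, apply Lemma 3 to all links with weights $1-h_0/2$ and $h_0/2$. This gives a pattern with
\begin{equation}
\|S_\sigma-(1-h_0)S\|\le17k^{-1/2}.
\label{sign}
\end{equation}
The same Rayleigh quotient bounds $|h-h_0|$. Condition (\ref{bip}) holds, so Theorem 2 or 3 applies. $\square$

The least heterogeneity is thus $(1-\rho)/\varepsilon+O(k^{-1/2})$. For logistic maps the law is $\varepsilon h>1/2$. The example on $K_{16,16}$ has $h=5/8$ and attains it exactly.

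\subsection{Cluster patterns}
We now allow arbitrary labels. With reciprocal delays, (\ref{exist}) gives $2(s_i-s_j)\equiv0\pmod L$ on every link. There are then at most two clusters, half a period apart. The next theorem shows that, for even $L$, this is the only restriction on the pattern.

{\it Theorem 5.} Let $L$ be even, $\mu<-1$ and $\varepsilon>1-\rho$. There is a constant $k_1(L,\rho,\varepsilon)$ with the following property. On every network with $k\ge k_1$, and for every choice of labels, some delays make $x_i(t)=p(t+s_i)$ a stable state. If all labels lie in $\{0,L/2\}$, these delays are reciprocal.

{\it Proof.} Choose an even $J$ with $H\ge12L/\rho$ and $3/H<\rho-1+\varepsilon$. Let $\Psi(u)=\frac12(1+u^{-1})\Phi(u)$. It has $2J$ positive coefficients with sum 1. On $|u|=1$, Lemma 2(i) and (iii) give
\[
|(1-u)\Psi|\le1/H,\qquad|{\rm Im}\,\Psi|\le3/H .
\]
Lemma 3, applied to all links, gives integers $n_{ij}=n_{ji}\ge0$ such that $X(u)=(S_{ij}u^{n_{ij}})$ satisfies $\|X-\Psi S\|\le12\sqrt{2J/k}$ on the circle.

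Let $\tau_{ij}$ be $Ln_{ij}$ plus the residue of $s_j-s_i$ in $\{0,\dots,L-1\}$. Then (\ref{exist}) holds, and the delays are reciprocal for labels in $\{0,L/2\}$. Moreover $m_{ij}=n_{ij}+1$ if $s_j<s_i$, and $m_{ij}=n_{ij}$ otherwise. Thus
\[
S(u)=X+(u-1)X^<,
\]
where $M^<$ keeps only the entries of $M$ with $s_j<s_i$. Splitting the rows by label shows that $\|M^<\|\le L\|M\|$. Also $\|S^<\|\le1$. For $k$ large enough, it follows that
\[
\|S(u)-\Psi S\|\le12(1+2L)\sqrt{2J/k}+\frac1H\le\frac2H .
\]

An eigenvalue of the kind excluded in Lemma 1 would satisfy
\[
re^{i\theta}=1-\varepsilon+y\Psi(u)+\mathcal E,\qquad u=-e^{-iL\theta},
\]
with real $y\in[-1,1]$ and $|\mathcal E|\le2/H$. The imaginary part gives $\sin\theta\le5/(12L)$. Hence $\vartheta=\min(\theta,\pi-\theta)$ obeys $L\vartheta<\pi/2$. Since $L$ is even, $u=-e^{\pm iL\vartheta}$ has negative real part. Then $|1-u|>1$, so $|\Psi(u)|\le1/H$. This gives $r\le1-\varepsilon+3/H<\rho$, a contradiction. $\square$

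For logistic maps with $\varepsilon>1/2$, take the cycle (\ref{cycle}) with $L=2$. Every division of the nodes into two classes is then a stable pattern of phase synchronized clusters, with even delays inside the classes and odd delays between them. On a large CBN this covers every division, including the ideal D one. With direction-dependent delays, any even $L\ge q$ gives every partition into $q$ classes.

\subsection{Effect of the minimum degree}
Equation (\ref{sign}) with $h_0=1$ holds on any network, bipartite or not. Together with Theorem 3, it shows that for even $L$, $\mu<-1$ and $k\ge k_0$, global synchronization is possible whenever
\[
\varepsilon>\frac{1-\rho}{1-17k^{-1/2}} .
\]
The limiting value $1-\rho$ cannot be lowered by changing the pattern or by giving up reciprocity.

{\it Proposition.} Let $\varepsilon<1-\rho$ and $a=\rho/(1-\varepsilon)$. If any state $x_i(t)=p(t+s_i)$ is stable, for any delays, then
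\[
\sqrt k\le\frac{\varepsilon}{1-\varepsilon}\,(1+1/\rho)^{2a/(1-a)} .
\]

{\it Proof.} By (\ref{lin}), stability makes
\[
G(\omega)=\frac1N\ln\big|\det\big(I-b\omega[(1-\varepsilon)I+\varepsilon(S_{ij}\omega^{\tau_{ij}})]\big)\big|
\]
harmonic in the unit disc. We have $G(0)=0$ and $G\le\Lambda=\ln(1+1/\rho)$. The point $\omega_0=1/[b(1-\varepsilon)]$ has modulus $a<1$. Harnack's inequality for $\Lambda-G$ gives $G(\omega_0)\ge-2a\Lambda/(1-a)$. At $\omega_0$ the diagonal of the matrix vanishes, and each row has norm at most $\varepsilon/[(1-\varepsilon)\sqrt k]$. Hadamard's determinant inequality bounds $G(\omega_0)$ by the logarithm of this number. Comparing the two bounds proves the claim. $\square$

For the logistic fixed point the degree threshold is explicit: every $k$-regular bipartite network with $k\ge35$ can be synchronized using the delays 0 and 1. Indeed, every $k$-regular graph has a signing whose adjacency eigenvalues are at most $2\sqrt{k-1}$ \cite{MSS1}. In the bipartite case this gives $\gamma\le2\sqrt{k-1}/k<1/3$, and Theorem 2 applies at a suitable coupling.

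The number 35 is sharp. Signs can be gauged away on a tree, and a network of large girth contains a large ball of the $k$-regular tree. As the girth grows, $\gamma$ is therefore at least $2\sqrt{k-1}/k-o(1)$. This exceeds $1/3$ for $2\le k\le34$.

\subsection{Discussion and conclusion}
We have determined when heterogeneous delays can synchronize a well-connected network on a repelling cycle, and have obtained exact counterparts of the three observations of \cite{JS}. The residues of the delays modulo the period fix the cluster pattern. For the global state with reciprocal delays, the parities of the quotients decide whether stabilization is possible. On bipartite networks the product of coupling and heterogeneity must exceed $1-|\mu|^{-1/L}$, and this bound is asymptotically attained. On CBNs the merged cluster is stable in an explicit coupling range, although no homogeneous delay can stabilize it.

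The results concern local stability of states in which each node follows a cycle of $f$. They do not describe basins of attraction, chaotic phase synchronization, or the weak-coupling periodic states of \cite{JS}, which are not cycles of $f$. The constants $J$, $k_0$ and $k_1$ are very large and have not been optimized. The examples on $K_{11,11}$ and $K_{16,16}$ show that small networks and short delays can suffice. The least degree for which (\ref{C}) is sufficient in general remains open.

\end{document}
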